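# A short proof of local energy decay for the damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouclet and Royer proved that the local energy of a damped wave on $\mathbb R^d$ decays like $t^{-d+\varepsilon}$, for a long range metric and a short range damping that controls the bounded geodesics. We give a short proof of their theorem. It rests on one resolvent estimate, proved for all frequencies at once, and one elementary elliptic inequality. It yields the rate $t^{-d}$, with weaker weights and no loss of derivatives.

## 1. Introduction

Let $d\ge3$. Let $G(x)$ be a smooth, real, symmetric, positive definite matrix and $a(x)\ge0$ a smooth function on $\mathbb R^d$. Assume that for some $\rho>0$, which we may take $\le 1$,
$$|\partial^\alpha(G-I)|\le C_\alpha\langle x\rangle^{-\rho-|\alpha|},\qquad |\partial^\alpha a|\le C_\alpha\langle x\rangle^{-1-\rho-|\alpha|}.\tag{1}$$
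Put $H=-\operatorname{div}(G\nabla)$ and $q(x,\xi)=G(x)\xi\cdot\xi$. We assume geometric control:

> **(GC)** Every Hamiltonian trajectory of $q$ in $\{q=1\}$ that is bounded for $t\in\mathbb R$ meets $\{a>0\}$.

We study the solution of
$$\partial_t^2u+Hu+a\,\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2 .\tag{2}$$

**Theorem 1.** *Assume (1) and (GC), and let $\delta>d$. There is $C$ such that for all initial data and all $t\ge0$,*
$$\big\|\langle x\rangle^{-\delta}(\nabla u(t),\partial_tu(t))\big\|_{L^2}\le C\langle t\rangle^{-d}\,\big\|\langle x\rangle^{\delta}(\nabla u_0,u_1)\big\|_{L^2}.$$

### Previous results

Under the same hypotheses, Bouclet and Royer [BR, Theorem 1.1] bound the left side by
$$C\langle t\rangle^{-d+\varepsilon}\big(\|u_0\|_{H^{2,\delta}}+\|u_1\|_{H^{1,\delta}}\big)\qquad\text{for }\delta>d+\tfrac12,\ \varepsilon>0,$$
where $H^{k,\delta}$ is the Sobolev space with weight $\langle x\rangle^\delta$. Theorem 1 contains this statement.

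Royer [Ro] obtained the same rate in the weighted energy space. For $a=0$, the rate $t^{-d+\varepsilon}$ is due to Bony and Häfner [BH]. Bouclet and Burq [BB] removed the $\varepsilon$ in the undamped case, with weights $\delta>d+1$; their rates are optimal in even dimensions. With damping, Fahs and Royer [FR] went further: they found the asymptotic profile in even dimensions and a better rate in odd dimensions. All these proofs rest on Mourre theory and analyse low and high frequencies separately. Time-integrated local energy decay is known on more general backgrounds [Ko].

### What is new

The contribution of this paper is the proof, and the gains over [BR] in Theorem 1 are by-products. We do not recover the finer asymptotics of [FR]. The proof has two ingredients.

1. To estimate the resolvent on a ball of radius $r$, we perform an approximate complex scaling *outside that ball*, by an angle of order $1/(r\cdot\text{frequency})$. The data are then not deformed. One compactness argument inverts the scaled operator at all frequencies, and Cauchy's inequality bounds all powers of the resolvent.
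2. The exponent $d$ comes from a local Sobolev inequality for the generator, proved by comparison with harmonic functions.

These replace the following parts of [BR]: the dissipative Mourre theory with inserted factors, its three separate applications, the construction of an escape function, the fractional Sobolev calculus for rescaled operators, the splitting into a small and a compactly supported perturbation, and the dyadic frequency decomposition. We never take boundary values of the resolvent.

Several ideas are borrowed. Exterior complex scaling is due to Simon [Si]; see [MRS] for non-analytic coefficients. Replacing a complex dilation by a Taylor polynomial of commutators is the device of Jensen, Mourre and Perry [JMP]. A dilation generator cut off near the origin is used in [BB]. Arguing by contradiction with semiclassical measures follows Lebeau [Le] and Burq [Bu]. The harmonic comparison is Campanato's iteration, run at large scales as in [AL]. Plancherel's theorem is used as in the Gearhart–Prüss theorem.

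### Quoted results

We use textbook facts: the Hardy and Poincaré inequalities, Rellich compactness, Lax–Milgram, interior elliptic regularity, finite speed of propagation and Poincaré recurrence. We also quote two qualitative results. Neither involves the damping or (GC).

**(E) No positive eigenvalues** ([KT]; also quoted in [BR] and [BB]). If $u\in H^1$, $\lambda>0$ and $Hu=\lambda^2u$, then $u=0$.

**(M) Semiclassical measures** ([Zw, Chapter 5], [DZ, §E.3]). Let $h_n\to0^+$, let $v_n$ be bounded in $L^2(\mathbb R^d)$, and suppose that $h_n^{-1}(h_n^2H-1)v_n\to0$ in $L^2_{\rm loc}$. Then there is a finite nonnegative measure $m$ on $\{q=1\}$, invariant under the Hamiltonian flow of $q$, such that along a subsequence
$$\int\varphi|v_n|^2dx\to\int\varphi(x)\,dm\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).$$

**Notation.** $B_r$ is the ball $\{|x|<r\}$, $\mathbf 1_r$ is its indicator function, and $\|\cdot\|_{B_r}$ is the usual norm of $L^2(B_r)$. The symbol $\|\cdot\|$ denotes an $L^2$ norm or an operator norm. Pairings are antilinear in the second slot. Constants in $\lesssim$ depend only on $d,G,a,\delta$ and the integer $k$ below.

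## 2. Reduction to two stationary estimates

Let $\mathcal K=L^2(\mathbb R^d;\mathbb C^d\times\mathbb C)$, with the equivalent norm $\|(p,v)\|_{\mathcal K}^2=\int Gp\cdot\bar p+|v|^2$. Define
$$L(p,v)=(\nabla v,\ \operatorname{div}(Gp)-av),\qquad \operatorname{Dom}L=\{(p,v)\in\mathcal K:\ \operatorname{div}(Gp)\in L^2,\ v\in H^1\}.$$
This is a skew-adjoint operator minus a bounded nonnegative one, so it generates a contraction semigroup $U(t)$. For $\operatorname{Re}s>0$, the resolvent $\mathcal R(s)=(s-L)^{-1}$ has norm at most $1/\operatorname{Re}s$.

We have $L^*=JLJ$, where $J(p,v)=(-p,v)$. By finite speed of propagation, $U(t)$ and $U(t)^*$ map functions supported in $B_r$ to functions supported in $B_{r+ct}$, for a constant $c$.

Let $\Pi$ be the orthogonal projection of $\mathcal K$ onto the energy space
$$\mathcal H=\{(\nabla u,v):u\in\dot H^1,\ v\in L^2\}.$$
Both $L$ and $L^*$ vanish on $\mathcal H^\perp=\{(p,0):\operatorname{div}(Gp)=0\}$. Hence $\Pi$ commutes with $U(t)$ and $\mathcal R(s)$. The solution of (2) satisfies $(\nabla u,\partial_tu)(t)=U(t)\Pi(\nabla u_0,u_1)$.

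**Proposition 2 (resolvent estimate).** *Let $k\ge0$ be an integer. If $\operatorname{Re}s>0$ and $r\ge\max(1,1/|s|)$, then*
$$\|\mathbf 1_r\mathcal R(s)^k\Pi\mathbf 1_r\|\lesssim r^k.$$

**Proposition 3 (Sobolev inequality).** *If $w\in\mathcal H\cap\operatorname{Dom}L^d$ and $1\le r\le R$, then*
$$\|w\|_{B_r}\lesssim (r/R)^{d/2}\sum_{j=0}^d\|(RL)^jw\|_{B_R}.$$
*The same holds with $L^*$ in place of $L$.*

These are proved in Sections 4 and 3, respectively.

### Proof of Theorem 1

**Step 1.** We claim that for all $r\ge1$ and $\operatorname{Re}s>0$,
$$\|\mathbf 1_r\mathcal R(s)^{2d}\Pi\mathbf 1_r\|\lesssim r^{2d}+r^d|s|^{-d}.\tag{3}$$
Put $R=1/|s|$. If $r\ge R$, this follows from Proposition 2. If $r<R$, set
$$T_j=(RL)^j\mathcal R(s)^{2d}\Pi=R^j\big(s\mathcal R(s)-1\big)^j\mathcal R(s)^{2d-j}\Pi,\qquad 0\le j\le 2d.$$
Proposition 2 at radius $R$ gives $\|\mathbf 1_RT_j\mathbf 1_R\|\lesssim R^{2d}$. Apply Proposition 3 for $L$ on the range of $T_0$. Then apply it for $L^*$ on the range of $T_j^*$, $j\le d$, using $(RL^*)^lT_j^*=T_{j+l}^*$. This gives
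$$\|\mathbf 1_rT_0\mathbf 1_r\|\lesssim (r/R)^{d/2}\sum_{j\le d}\|\mathbf 1_RT_j\mathbf 1_r\|\lesssim (r/R)^{d}\sum_{j\le 2d}\|\mathbf 1_RT_j\mathbf 1_R\|\lesssim r^dR^d,$$
which proves (3).

**Step 2.** We claim that
$$\|\mathbf 1_rU(t)\Pi\mathbf 1_r\|\lesssim (r/t)^d\qquad(r\ge1,\ t>0).\tag{4}$$
Since $\|U(t)\|\le1$, we may assume $t\ge4r$. Let $f,g\in\mathcal K$ be unit vectors supported in $B_r$, and put
$$M(s)=\frac1r\int_0^re^{-st'}U(t')\,dt',\qquad s=\mu+i\tau,\quad \mu>0.$$
The vectors $M(s)f$ and $M(s)^*g$ have norm at most $1$ and are supported in $B_{(1+c)r}$. By Plancherel's theorem, the squared norm of each has integral in $\tau$ at most $2\pi/r$.

Define functions of time by
$$\alpha=r^{-1}\mathbf 1_{[0,r]},\qquad \beta(t)=\frac{t_+^{2d-1}}{(2d-1)!},\qquad \gamma=\alpha*\beta*\alpha.$$
The Laplace transforms of $\alpha U$ and $\beta U$ are $M(s)$ and $\mathcal R(s)^{2d}$. By the semigroup law, $\gamma U=(\alpha U)*(\beta U)*(\alpha U)$. So the continuous function $\gamma(t)\langle U(t)\Pi f,g\rangle_{\mathcal K}$ has Laplace transform
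$$\langle\mathcal R(s)^{2d}\Pi M(s)f,\ M(s)^*g\rangle_{\mathcal K}.$$
We invert the transform on the line $\mu=1/t$ and use (3) at radius $(1+c)r$:
$$\gamma(t)\,|\langle U(t)\Pi f,g\rangle_{\mathcal K}|\lesssim\int_{\mathbb R}\big(r^{2d}+r^d|s|^{-d}\big)\|M(s)f\|\,\|M(s)^*g\|\,d\tau\lesssim r^{2d-1}+r^dt^{d-1}.$$
The integral converges absolutely, which justifies the inversion. Since $\gamma(t)\ge\beta(t-2r)\gtrsim t^{2d-1}$, we get (4).

**Step 3.** Decompose both weights into dyadic shells and apply (4). Because $\delta>d$,
$$\|\langle x\rangle^{-\delta}U(t)\Pi\langle x\rangle^{-\delta}\|\lesssim t^{-d}\sum_{i,j\ge0}2^{-\delta(i+j)}\,2^{d\max(i,j)}\lesssim t^{-d}.$$
For $t\le1$, use $\|U(t)\|\le1$ instead. ∎

## 3. Proof of the Sobolev inequality

Since $L^*=JLJ$, it suffices to treat $L$. We first show that for $w=(\nabla u,v)\in\mathcal H\cap\operatorname{Dom}L$ and $r\ge1$,
$$\|w\|_{B_{r/2}}\le2^{-d/2}(1+Cr^{-\rho})\|w\|_{B_r}+Cr\|Lw\|_{B_r}.\tag{5}$$

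Let $h$ be the Euclidean harmonic function on $B_r$ with $e:=u-h\in H^1_0(B_r)$. Let $v_0$ be the mean of $v$ on $B_r$, and put $w_0=(\nabla h,v_0)$. Then $w_0$ is orthogonal to $w-w_0$ in $L^2(B_r)$, so $\|w_0\|_{B_r}\le\|w\|_{B_r}$. Since $|w_0|^2$ is subharmonic,
$$\|w_0\|_{B_{r'}}\le(r'/r)^{d/2}\|w\|_{B_r}\qquad(0<r'\le r).\tag{6}$$
Summing over dyadic shells, and using $\rho<d/2$, we get
$$\|\langle x\rangle^{-\rho}w_0\|_{B_r}\lesssim r^{-\rho}\|w\|_{B_r}.$$

Write $Lw=(\nabla v,f)$, so that $\operatorname{div}(G\nabla u)=f+av$. Since $h$ is harmonic,
$$\int_{B_r} G\nabla e\cdot\nabla\bar e=-\int_{B_r}(f+av)\bar e-\int_{B_r}(G-I)\nabla h\cdot\nabla\bar e .$$
Hardy's inequality $\||x|^{-1}e\|\lesssim\|\nabla e\|$ and (1) now give
$$\|\nabla e\|_{B_r}\lesssim r\|f\|_{B_r}+\|v-v_0\|_{B_r}+\|\langle x\rangle^{-\rho}w_0\|_{B_r}.$$
By Poincaré's inequality, $\|v-v_0\|_{B_r}\lesssim r\|\nabla v\|_{B_r}$. Altogether,
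$$\|w-w_0\|_{B_r}\lesssim r\|Lw\|_{B_r}+r^{-\rho}\|w\|_{B_r}.$$
Adding (6) with $r'=r/2$ proves (5).

Now iterate (5) along the radii $r_i=2^{-i}R\ge1$. The product $\prod_i(1+Cr_i^{-\rho})$ is bounded independently of $R$, so
$$\|w\|_{B_{r_i}}\lesssim2^{-id/2}\|w\|_{B_R}+\sum_{l<i}2^{-(i-l)d/2}\,2^{-l}\,\|RLw\|_{B_{r_l}}.\tag{7}$$
We prove by induction on $k=0,\dots,d$ that
$$\|w\|_{B_{r_i}}\lesssim2^{-ik/2}\sum_{j\le k}\|(RL)^jw\|_{B_R}\qquad\text{for } w\in\mathcal H\cap\operatorname{Dom}L^k.$$
The case $k=0$ is trivial. For $k\ge1$, apply the case $k-1$ to $RLw\in\mathcal H$ in (7). The $l$-th term then has coefficient at most
$$2^{-(i-l)k/2}\,2^{-l}\,2^{-l(k-1)/2}=2^{-ik/2}\,2^{-l/2},$$
which is summable in $l$. This completes the induction.

Every $r\in[1,R]$ satisfies $r\le r_i<2r$ for some $i$, so the case $k=d$ gives Proposition 3. ∎

## 4. Proof of the resolvent estimate

### 4.1. Approximate eigenfunctions leave every compact set

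The following lemma is the only place where (GC), (E) and (M) are used.

**Lemma 4.** *Let $\lambda_n>0$ and $u_n\in H^1$, with $\|\nabla u_n\|+\lambda_n\|u_n\|$ bounded. Suppose that $(H-\lambda_n^2)u_n\to0$ and $\lambda_n\sqrt a\,u_n\to0$ in $L^2_{\rm loc}$. Then $\nabla u_n\to0$ in $L^2_{\rm loc}$.*

*Proof.* Pairing $(H-\lambda_n^2)u_n$ with $\varphi^2u_n$, for real $\varphi\in C_c^\infty$, shows that it suffices to prove $(1+\lambda_n)u_n\to0$ in $L^2_{\rm loc}$. We may pass to subsequences, so assume $\lambda_n\to\lambda\in[0,\infty]$.

Suppose $\lambda<\infty$. A subsequence converges weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$ to a solution of $Hu=\lambda^2u$. If $\lambda=0$, pairing with $u$ gives $u=0$. If $\lambda>0$, then $u\in L^2$, and $u=0$ by (E).

Suppose $\lambda=\infty$. Apply (M) with $h_n=1/\lambda_n$ and $v_n=\lambda_nu_n$. We must show that $m=0$. By hypothesis, $m(\{a>0\})=0$.

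Along trajectories in $\{q=1\}$ we have $|\dot x|\gtrsim1$ and $|\ddot x|\lesssim\langle x\rangle^{-1-\rho}$. Hence there is $R_0$ such that $\frac{d^2}{dt^2}|x|^2\gtrsim1$ when $|x|>R_0$. Every point with $|x|>R_0$ therefore escapes to infinity in at least one time direction. Since $m$ is finite and invariant, Poincaré recurrence gives $m(\{|x|>R_0\})=0$.

By (GC), every trajectory meets the open null set $\{a>0\}\cup\{|x|>R_0\}$, and so meets it at a rational time. By invariance, $m=0$. ∎

### 4.2. The scaled operator

Fix $k\ge1$. Let $s=\mu+i\tau$ with $\mu>0$, and put $\lambda=|s|$. Equip $H^1$ with the norm
$$\|u\|_+^2=\langle Hu,u\rangle+\lambda^2\|u\|^2,$$
and $H^{-1}$ with the dual norm $\|\cdot\|_-$. For an operator $T$, we write $T=O(\kappa)$ if $\|Tu\|_-\lesssim\kappa\|u\|_+$.

Fix a real $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For $r\ge1$ let $X_r(x)=(1-\chi(x/r))\,x$, and define the skew-symmetric differential operators
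$$A=x\cdot\nabla+\tfrac d2,\qquad A_r=X_r\cdot\nabla+\tfrac12\operatorname{div}X_r .$$
For $|z|\le2\lambda$ and $0\le\theta\le1$, put $P(z)=H+za+z^2$ and
$$P_\theta(z)=\sum_{j=0}^{k+1}\frac{(i\theta)^j}{j!}Q_j,\qquad\text{where } Q_0=P(z),\quad Q_{j+1}=[Q_j,A_r].$$
This is the Taylor polynomial of the formal expression $e^{-i\theta A_r}P(z)e^{i\theta A_r}$. All commutators are taken as differential operators.

To bound them, let $S^\nu$ be the class of smooth functions $c$ with $|\partial^\alpha c|\le C_\alpha\langle x\rangle^{\nu-|\alpha|}$. Consider operators of the form
$$T=\sum_{|\alpha|\le2}c_\alpha\partial^\alpha+zc,\qquad c_\alpha\in S^{|\alpha|-2},\quad c\in S^{-1}.$$
The operator $H+za$ has this form. The fields $x$ and $X_R$, $R\ge1$, are bounded in $S^1$. By Leibniz's rule, commutation with $A$ or $A_R$ therefore preserves this form, with uniform bounds. If the coefficients of $T$ are supported in $\Omega$, one integration by parts and Hardy's inequality give
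$$\|Tu\|_-\lesssim\big\||\nabla u|+\langle x\rangle^{-1}|u|\big\|_{L^2(\Omega)}\lesssim\|u\|_+ .\tag{8}$$

Thus $P_\theta$ is a second order operator that equals $P$ on $B_{2r}$ and is elliptic for small $\theta$. Uniformly in all parameters,
$$[P_\theta,A]=O(1),\qquad [P_\theta,A_r]=O(1),\qquad P_\theta=P+i\theta[P,A_r]+O(\theta^2),\tag{9}$$
$$P_\theta(z)-P_\theta(s)=O(|z-s|/\lambda),\qquad \partial_\theta P_\theta=i[P_\theta,A_r]+O(\theta^{k+1}).\tag{10}$$

**Lemma 5.** *For $K$ large enough the following holds. If*
$$r\ge K,\qquad r\lambda\ge K,\qquad0<\mu\le1/r,\qquad\tau\ge0,\qquad0<\theta\le\theta_0:=\frac1{Kr\lambda},$$
*then $\theta\|u\|_+\le K\|P_\theta(s)u\|_-$ for all $u\in H^1$.*

*Proof.* Suppose not. Then there are sequences $r,s,\theta,u$, whose index we omit, with $0<\mu\le1/r$, $\tau\ge0$ and
$$r\to\infty,\quad r\lambda\to\infty,\quad\theta r\lambda\to0,\qquad\|u\|_+\to1,\quad\|P_\theta u\|_-=o(\theta).\tag{11}$$
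In particular $\theta\to0$, $\theta\lambda\to0$ and $\tau/\lambda\to1$. In this proof $P$ and $P_\theta$ are evaluated at $s$. Since $s^2=-\lambda^2+2\mu s$,
$$P=H-\lambda^2+sb,\qquad\text{where } b=a+2\mu\ge0.$$

*Step 1: regularization.* By (9), $\operatorname{Re}\langle(P_\theta+2\lambda^2)y,y\rangle\ge\frac12\|y\|_+^2$ for small $\theta$. So $P_\theta+2\lambda^2:H^1\to H^{-1}$ has an inverse of norm at most $2$. Let $e=(P_\theta+2\lambda^2)^{-1}P_\theta u$. Then $\|e\|_+=o(\theta)$ and $P_\theta(u-e)=2\lambda^2e$. Replacing $u$ by $u-e$, we keep (11) and gain the $L^2$ bound
$$\|P_\theta u\|=o(\theta\lambda).\tag{12}$$
By elliptic regularity, $u\in H^2_{\rm loc}$.

The operator $Z=A-A_r$ has coefficients supported in $B_{3r}$. Since $1/\lambda\le r$, it satisfies $\|Zy\|\lesssim r\|y\|_+$, and by duality $\|Zy\|_-\lesssim r\|y\|$. Therefore
$$\|Zu\|_+\le2\|(P_\theta+2\lambda^2)Zu\|_-\lesssim\|[P_\theta,Z]u\|_-+r\|(P_\theta+2\lambda^2)u\|\lesssim r\lambda.\tag{13}$$

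*Step 2: pairing the equation with $u$.* We have $[P,A_r]=[H,A_r]-sX_r\cdot\nabla a$. The first term is symmetric. The second is $O(1/(r\lambda))$, because $|X_r\cdot\nabla a|\lesssim1/r$. By (9), the imaginary part of $\langle P_\theta u,u\rangle=o(\theta)$ therefore reads
$$\frac\tau\theta\langle bu,u\rangle+\langle[H,A_r]u,u\rangle\to0.\tag{14}$$
The second term is bounded, so
$$\lambda\|\sqrt b\,u\|^2\lesssim\theta.\tag{15}$$
The real part now gives $\langle Hu,u\rangle-\lambda^2\|u\|^2\to0$, and hence $\langle Hu,u\rangle\to\frac12$.

We will show that $\langle[H,A_r]u,u\rangle\to1$. This contradicts (14), whose first term is nonnegative.

*Step 3: $A_r$ may be replaced by $A$.* Since $Z$ is skew-symmetric,
$$\langle[H,Z]u,u\rangle=2\operatorname{Re}\langle(H-\lambda^2)u,Zu\rangle=2\operatorname{Re}\langle Pu-sbu,\ Zu\rangle.$$
By (9) and (11), $\|Pu\|_-\lesssim\theta$. So (13) gives $|\langle Pu,Zu\rangle|\lesssim\theta r\lambda$.

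On $B_{3r}$ we have $b\lesssim\langle x\rangle^{-1}$ and $|Zu|\lesssim|x||\nabla u|+|u|$. Hardy's inequality gives $\|\sqrt b\,Zu\|^2\lesssim r$. With (15), this yields $|\langle sbu,Zu\rangle|\lesssim(\theta r\lambda)^{1/2}$. Hence $\langle[H,Z]u,u\rangle\to0$.

*Step 4: the commutator with $A$.* By (15), $\lambda\|\sqrt b\,u\|\lesssim(\theta\lambda)^{1/2}\to0$. On $B_{2r}$ we have $(H-\lambda^2)u=P_\theta u-sbu$. The right side tends to $0$ in $L^2$, by (12) and because $b$ is uniformly bounded. Since $r\to\infty$, Lemma 4 gives $\nabla u\to0$ in $L^2_{\rm loc}$. As $(x\cdot\nabla)G$ tends to $0$ at infinity,
$$\langle[H,A]u,u\rangle=2\langle Hu,u\rangle-\int\big((x\cdot\nabla)G\big)\nabla u\cdot\nabla\bar u\ \longrightarrow\ 1.$$
By Step 3, $\langle[H,A_r]u,u\rangle\to1$, which is the contradiction we sought. ∎

### 4.3. Proof of Proposition 2

**Reductions.** The case $k=0$ is trivial, so let $k\ge1$. Since $\mathcal R(s)^k\Pi=\mathcal R(s)^k-s^{-k}(1-\Pi)$ and $|s|^{-1}\le r$, we may drop $\Pi$. By complex conjugation, we may assume $\tau\ge0$.

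Fix $K$ as in Lemma 5, large enough that $P_\theta$ is elliptic for $\theta\le K^{-2}$. Replacing $r$ by $Kr$, we may assume $r\ge K$ and $r\lambda\ge K$. If $\mu>1/r$, the bound $\|\mathcal R(s)\|\le1/\mu$ suffices. So we may assume that Lemma 5 applies.

**Invertibility.** The operator $P(s):H^1\to H^{-1}$ is invertible, because $\operatorname{Re}\big(\bar s\langle P(s)y,y\rangle\big)\ge\mu\|y\|_+^2$. The set of $\theta\in[0,\theta_0]$ for which $P_\theta(s)$ is invertible thus contains $0$. It is open, and it is closed by Lemma 5, so it is all of $[0,\theta_0]$. By (10) and a Neumann series, there is a constant $\kappa\in(0,\frac12)$ such that
$$\|P_\theta(z)^{-1}\|_{-\to+}\lesssim1/\theta\qquad\text{for }0<\theta\le\theta_0,\quad|z-s|\le\kappa\theta\lambda.\tag{16}$$

**The scaled matrix element.** Let $f=(p,v)$ and $g=(p',v')$ be unit vectors of $\mathcal K$ supported in $B_r$. Put
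$$\phi=zv+\operatorname{div}(Gp),\qquad\psi=\bar zv'-\operatorname{div}(Gp').$$
These are supported in $\overline{B_r}$, and $\|\phi\|_-+\|\psi\|_-\lesssim1$. For $\operatorname{Re}z>0$, direct substitution shows that $\mathcal R(z)f=(z^{-1}(p+\nabla y),\,y)$ with $y=P(z)^{-1}\phi$. Hence $\langle\mathcal R(z)f,g\rangle_{\mathcal K}=F(0,z)$, where
$$F(\theta,z)=z^{-1}\langle Gp,p'\rangle+z^{-1}\langle P_\theta(z)^{-1}\phi,\psi\rangle.$$
The function $F$ is smooth in $\theta$ and holomorphic in $z\neq0$ wherever $P_\theta(z)$ is invertible. This includes a neighbourhood of $[0,\theta_0]\times\{s\}$ and the region in (16).

**$F$ is almost independent of $\theta$.** Let $y=P_\theta(z)^{-1}\phi$ and $y'=(P_\theta(z)^*)^{-1}\psi$. Then
$$\partial_\theta F=-z^{-1}\langle(\partial_\theta P_\theta)y,y'\rangle.$$
We claim that $\langle[P_\theta,A_r]y,y'\rangle=0$.

By elliptic regularity, $y$ is smooth in $\{|x|>r\}$. For $R>r$, the coefficients of $E=A_r-A_R$ are compactly supported in that region, where $\phi$ and $\psi$ vanish. So
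$$\langle[P_\theta,E]y,y'\rangle=\langle Ey,\psi\rangle-\langle E\phi,y'\rangle=0.$$
On the other hand, $\|[P_\theta,A_R]y\|_-\to0$ as $R\to\infty$, by (8) with $\Omega=\{|x|\ge R\}$. This proves the claim.

It now follows from (10) and (16) that, for $0<\theta\le\theta_0$ and $|z-s|\le\kappa\theta\lambda$,
$$|F(\theta,z)|\lesssim(\theta\lambda)^{-1},\qquad|\partial_\theta F(\theta,z)|\lesssim\lambda^{-1}\theta^{k+1}\theta^{-2}=\lambda^{-1}\theta^{k-1}.$$

**Conclusion.** Cauchy's inequality on the disc $|z-s|\le\kappa\theta\lambda$ gives
$$|\partial_z^{k-1}F(\theta,s)|\lesssim(\theta\lambda)^{-k},\qquad|\partial_\theta\partial_z^{k-1}F(\theta,s)|\lesssim\lambda^{-k}.$$
Use the first bound at $\theta_0$ and integrate the second over $(0,\theta_0)$:
$$(k-1)!\,|\langle\mathcal R(s)^kf,g\rangle_{\mathcal K}|=|\partial_z^{k-1}F(0,s)|\lesssim(\theta_0\lambda)^{-k}+\theta_0\lambda^{-k}\lesssim r^k.$$
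This proves Proposition 2 and completes the proof of Theorem 1. ∎
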